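\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{subroutine}[theorem]{Subroutine}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\softO}{\widetilde{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\adj}{adj}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{Polynomial-Time Algorithms for Schottky Groups}
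\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Morrison and Ren gave an algorithm that tests whether $p$-adic matrices freely generate a Schottky group and, if they do, finds generators in good position. We solve this problem deterministically in quasi-quadratic time, for any number of matrices and any prime. The new generators are returned as compressed words and $p$-adic approximations; we prove that their exact entries can be of almost exponential length. We then allow relations and torsion. Over every non-Archimedean local field, we decide discreteness of finitely generated subgroups of $PGL(2)$ in randomized polynomial time. For a bounded number of rational matrices, no randomness is needed.
\end{abstract}

\maketitle

\section{Introduction}

A Mumford curve is the quotient of an open subset of the projective line by a Schottky group \cite{Mu}. Its period matrix, skeleton and canonical embedding can be computed from generators of the group, as long as these are in good position \cite{MR}. This paper is about the cost of reaching good position, and of recognizing that the group is discrete in the first place.

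Let $K$ be a complete discretely valued field, with valuation ring $R$, uniformizer $\pi$, residue field $k$, and $\val(\pi)=1$. The main example is $\Q_p$. Balls in $\pro^1$ are taken over a completed algebraic closure of $K$, and $B^+$ is the closed ball corresponding to an open ball $B$.

\begin{defn}
An element of $PGL(2,K)$ is \emph{hyperbolic} if the valuations of its eigenvalues differ. A finitely generated subgroup is \emph{Schottky} if all its elements but the identity are hyperbolic; it is then free, and its rank is its \emph{genus}. Generators $a_1,\dots,a_g$ are in \emph{good position} if there are $2g$ open balls $B_i,B_i'$, whose closed balls are pairwise disjoint, with $a_i(\pro^1\setminus B_i')=B_i^+$ and $a_i^{-1}(\pro^1\setminus B_i)=B_i'^+$. The complement of the open balls is a \emph{good fundamental domain}.
\end{defn}

Throughout, the input is a list $\gamma_1,\dots,\gamma_n\in PGL(2,K)$ generating a group $\Gamma$. Morrison and Ren \cite[Algorithm 4.8, Remark 4.10]{MR} decide whether the list freely generates a Schottky group, and find generators in good position, by enumerating all words of increasing length. Conder \cite{Co1,Co2} replaced the enumeration by Nielsen reduction for $n\le3$. The strongest result we know of is due to Markowitz \cite{Ma1}, whose Nielsen reduction recognizes Schottky groups and solves their membership problem for every $n$. Conder and Schillewaert \cite{CS} decide discreteness for two generators with torsion allowed, under some restrictions. In characteristic zero, torsion can also be removed by Selberg's lemma, as is done over the reals in \cite{Ma2}. To our knowledge, none of these methods has a polynomial bound on its bit complexity for unbounded $n$. The fast algorithm for theta functions of Masdeu and Xarles \cite{MX} assumes that a good fundamental domain has been supplied.

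We represent an element of $PGL(2,\Q)$ by a matrix of coprime integers, and call its bit length the \emph{size} of the element. Let $L$ be the bit length of the whole input, including $p$. The notation $\softO$ hides logarithmic factors. Words in the free group $F_n=\langle x_1,\dots,x_n\rangle$ are returned as \emph{straight-line programs}: lists in which each entry is a letter, the identity, or a product or inverse of earlier entries. The \emph{value} $\omega(\gamma)$ of a word $\omega$ is obtained by substituting $\gamma_i$ for $x_i$.

\begin{theorem}\label{thm:test}
There is a deterministic algorithm that takes a prime $p$ and $\gamma_1,\dots,\gamma_n\in PGL(2,\Q)$, performs $\softO(L^2)$ bit operations, and returns
\begin{itemize}
\item words for generators in good position, and a good fundamental domain, if the $\gamma_i$ freely generate a Schottky group over $\Q_p$;
\item a nontrivial word whose value is not hyperbolic, if they do not.
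\end{itemize}
The new generators can be computed modulo $p^N$ in $\softO(L^2+LN\log p)$ bit operations.
\end{theorem}

The algorithm works over any $K$, needs only linearly many digits of its input, and also produces the skeleton of the Mumford curve. Our second result drops all assumptions on relations and torsion. Here exact input is needed, so the entries are taken from a global field.

\begin{theorem}\label{thm:discrete}
Fix a global field $E$, of any characteristic, and a non-Archimedean completion $K$. Given $\gamma_1,\dots,\gamma_n\in PGL(2,E)$, a deterministic polynomial-time algorithm either proves that $\Gamma$ is not discrete, or returns a list of words $W$ such that $\Gamma$ is discrete if and only if every word in $W$ has value $1$. If $\Gamma$ is discrete, then $\Gamma\cong\langle x_1,\dots,x_n\mid W\rangle$, and the algorithm determines whether $\Gamma$ is Schottky and, if so, finds generators in good position and a good fundamental domain.

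Discreteness, the Schottky property, and membership in a discrete $\Gamma$ are decidable in randomized polynomial time, with no false negatives. For $E=\Q$ the prime may be part of the input, and the first two are decided in $\softO(L^2)$ bit operations.
\end{theorem}

Our last result describes what can be done in exact arithmetic.

\begin{theorem}\label{thm:size}
Let $E=\Q$ and $K=\Q_p$.

(1) Discreteness and the Schottky property are decidable deterministically in time $L^{O(n)}$. If $\Gamma$ is Schottky of genus $g\geq1$, exact generators in good position can be computed in time $L^{O(g)}$.

(2) For all $g,m\ge2$ there are $g$ free generators of a Schottky group, of total size $O(mg\log g\log p)$, such that every generating set in good position has a member of size $\Omega(m^{g-1}/(g\log g))$.
\end{theorem}

Fix $p$. For fixed $g$ the lower bound is $\Omega(L^{g-1})$, so the exponent in (1) has the right order. For $m=2$ it is $2^{\Omega(L/\log L)}$. Hence no algorithm that writes down good generators exactly runs in polynomial time, and the same holds for the reduced bases of \cite{Ma1} (Remark \ref{rem:nielsen}).

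Our method is Stallings folding \cite{St}, whose version for graphs of groups is developed in \cite{BF,KWM}; see \cite{CT} for fast folding in virtually free groups. We fold graphs labelled by matrices. The key point is that a fold costs a single $\pi$-adic digit, however long the underlying words have become. Section \ref{sec:graphs} sets this up, and Sections \ref{sec:test}, \ref{sec:discrete} and \ref{sec:size} prove the three theorems. We have not removed the randomness from Theorem \ref{thm:discrete} for unbounded $n$; this is discussed in Section \ref{sec:future}.

\section{Folded Graphs and Good Fundamental Domains}\label{sec:graphs}

Let $\T\subset(\pro^1)^{an}$ be the Bruhat--Tits tree of $K$, with edges of length $1$, and let $o$ be the vertex given by the lattice $R^2$; see \cite[II.1]{Se}. An element is hyperbolic exactly when it fixes no point of $\T$. A matrix is \emph{primitive} if its entries lie in $R$ and are not all divisible by $\pi$. If the primitive matrix $A$ represents $\gamma$, the \emph{displacement} of $\gamma$ is
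\[
\|\gamma\|=d(o,\gamma o)=\val(\det A).
\]
We put $D=\sum_i\|\gamma_i\|$. For rational input, $D\log p=O(L)$.

The stabilizer of $o$ is $G_0=PGL(2,R)$. If $\|\gamma\|>0$, then $A\bmod\pi$ has rank one. Its column space is the \emph{direction} $\dir(\gamma)\in\pro^1(k)$, which records the first edge of the path from $o$ to $\gamma o$. A \emph{step} is an element of displacement $1$. We always compute with primitive matrices and invert them by taking adjugates, which loses no precision.

\begin{lemma}\label{lem:steps}
Let all matrices below be primitive.

(1) Two steps $S,S'$ have the same direction if and only if $S^{-1}S'\in G_0$.

(2) If $S$ is a step and $\dir(A)=\dir(S)$, then $\adj(S)A/\pi$ is primitive, of displacement $\|A\|-1$.

(3) If $S_1,\dots,S_d$ are steps and no $S_iS_{i+1}$ represents an element of $G_0$, then $S_1\cdots S_d$ is primitive, of displacement $d$.
\end{lemma}

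\begin{proof}
Both conditions in (1) say that $So=S'o$. In (2), the lattice $SR^2$ is the preimage in $R^2$ of the line $\dir(S)$, so it contains $AR^2$. Thus $S^{-1}A$ is integral. It is primitive because $A$ is, and it differs from $\adj(S)A/\pi$ by a unit. In (3), the path $o,S_1o,S_1S_2o,\dots$ does not backtrack, so the displacement is $d$. The determinant of the product also has valuation $d$, so the product is primitive.
\end{proof}

The steps $\mat{\pi}{a}{0}{1}$ and $\mat100\pi$, with $a$ in a fixed set of representatives of $k$, have all possible directions. If $d_i=\|\gamma_i\|>0$, we split off $d_i-1$ of them by Lemma \ref{lem:steps}(2). This writes $\gamma_i=S_{i,1}\cdots S_{i,d_i}$ as a product of steps, at a cost of $d_i-1$ digits of precision.

The \emph{rose} has a base vertex $*$ and, for each such $i$, a cycle of $d_i$ edges through $*$. Put $\lambda_*=1$, and $\lambda_v=S_{i,1}\cdots S_{i,j}$ if $v$ is the $j$th vertex of the $i$th cycle, $0<j<d_i$. Note that $\|\lambda_v\|\le D$.

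\begin{defn}
An \emph{arrow} from a vertex $v$ to a vertex $w$ is a triple $(v,\omega,w)$ with $\omega\in F_n$. Its \emph{word} is $\omega$ and its \emph{matrix} is $\lambda_v^{-1}\omega(\gamma)\lambda_w$. Arrows multiply by the rule $(u,\omega,v)(v,\omega',w)=(u,\omega\omega',w)$.
\end{defn}

The matrix of a product is the product of the matrices. We store an arrow as an entry of a straight-line program together with an approximation to its matrix. Displacement, direction and membership in $G_0$ always refer to the matrix.

A \emph{labelled graph} $X$ is a connected graph on some of the vertices of the rose, including $*$. Each oriented edge $e$ carries an arrow between its endpoints, also written $e$, whose matrix is a step. The reverse edge $\bar e$ carries $e^{-1}$. We write $e_+$ for the terminal vertex of $e$. We label the $i$th cycle of the rose with the words $1,\dots,1,x_i$, so that its matrices are the $S_{i,j}$. A set of arrows \emph{generates} if every arrow between vertices of $X$ is a product of its members and their inverses. The edges of the rose generate, together with the arrows $(*,x_i,*)$ for which $d_i=0$.

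To control the running time we give each vertex a \emph{weight}, initially $\infty$ for $*$ and $1$ for the others.

\begin{subroutine}[Fold]\label{sub:fold}\quad
\begin{algorithmic}[1]
\Require Edges $e,f$ of a labelled graph with the same origin and direction, and $e_+\ne f_+$.
\Ensure A labelled graph with one vertex and one edge fewer. If the stored arrows generated, they still do. At most one digit of precision is lost.
\State Exchange $e$ and $f$ if $f_+$ is heavier than $e_+$. Let $\kappa\gets e^{-1}f$.
\State Replace each stored arrow $\alpha$ by the arrow $\Phi(\alpha)$ obtained by multiplying on the left by $\kappa$ if $\alpha$ starts at $f_+$, and on the right by $\kappa^{-1}$ if $\alpha$ ends at $f_+$.
\State Merge $f_+$ into $e_+$, add their weights, and delete $f$ and $\bar f$.
\end{algorithmic}
\end{subroutine}

\begin{proof}
By Lemma \ref{lem:steps} we have $\kappa\in G_0$, and its matrix is found with one division by $\pi$. So $\Phi$ preserves displacements and needs no further division. It respects products and fixes every arrow between surviving vertices, so it takes generating sets to generating sets. Finally $\Phi(\kappa)$ is an identity arrow, so $\Phi(f)=\Phi(e)$ and $f$ is redundant.
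\end{proof}

A fold changes only the edges that meet $f_+$. Whenever an end of an edge is moved, it arrives at $*$, where it stays, or the weight of its vertex at least doubles. Therefore \emph{any sequence of folds updates edge labels $O(D\log D)$ times in all}.

We call $X$ \emph{folded} if distinct oriented edges with the same origin have distinct directions. To read balls off such a graph, let $\varepsilon$ be an oriented edge of $\T$. Let $B(\varepsilon)$ be the set of points of $\pro^1$ reached by leaving the midpoint of $\varepsilon$ along its second half. This is an open ball, and $B(\varepsilon)^+=\pro^1\setminus B(\bar\varepsilon)$. If $\varepsilon$ is the last edge of the path from $o$ to $Ao$, and $(x,y)^T$ is a column of the primitive matrix $A$ not divisible by $\pi$, then
\begin{equation}\label{eq:ball}
B(\varepsilon)=\bigl\{(z_1:z_2)\ :\ |yz_1-xz_2|<|\pi|^{\|A\|-1/2}\max(|z_1|,|z_2|)\bigr\}.
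\end{equation}
These facts are clear for $A=\mat{\pi^j}001$, and follow in general by applying $GL(2,R)$. Cutting at midpoints is also the device of \cite[Proposition 4.4]{MR}.

\begin{proposition}\label{prop:folded}
Suppose that $X$ is folded and that the matrix map $\pi_1(X,*)\to\Gamma$ is onto. Choose a spanning tree, and let $c_v$ be its path from $*$ to $v$. Orient the remaining edges $e_1,\dots,e_g$, with $e_i$ going from $v_i$ to $w_i$, and let $a_i$ be the matrix of $c_{v_i}e_ic_{w_i}^{-1}$.

(1) The group $\Gamma$ is Schottky and freely generated by the $a_i$. Each $\gamma\in\Gamma$ is a word of length at most $\|\gamma\|$ in the $a_i$.

(2) The $a_i$ are in good position. The balls $B_i$ and $B_i'$ are given by \eqref{eq:ball}, with $A$ the matrix of $c_{v_i}e_i$ and of $c_{w_i}\bar e_i$ respectively.

(3) If $g\ge2$, repeatedly removing leaves from $X$ gives the minimal skeleton of the Mumford curve.
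\end{proposition}

\begin{proof}
By Lemma \ref{lem:steps}, a reduced path of $d$ edges has displacement $d$. So the map $c\mapsto c\,o$, on reduced paths starting at $*$, embeds the universal cover of $X$ isometrically and equivariantly in $\T$. A nontrivial element of $\pi_1(X,*)$ translates a line in the universal cover, so its matrix is hyperbolic. The reduced loop with matrix $\gamma$ has $\|\gamma\|$ edges, and its edges outside the spanning tree spell $\gamma$ in the $a_i$. This proves (1).

Let $\varepsilon_i$ and $\varepsilon_i'$ be the last edges of the images in $\T$ of $c_{v_i}e_i$ and $c_{w_i}\bar e_i$. These are $2g$ distinct edges leaving the image of the spanning tree, so the closed balls $B(\varepsilon_i)^+$, $B(\varepsilon_i')^+$ are pairwise disjoint. By construction $a_i\varepsilon_i'=\bar\varepsilon_i$. Hence $a_i(\pro^1\setminus B(\varepsilon_i'))=B(\varepsilon_i)^+$, and similarly for $a_i^{-1}$. This proves (2).

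Removing leaves gives the quotient of the minimal $\Gamma$-invariant subtree of $\T$. That quotient is the minimal skeleton by \cite[III 2.12.3]{GP}.
\end{proof}

\section{From Arbitrary Matrices to Generators in Good Position}\label{sec:test}

We can now state the Schottky test. It never has to decide whether a matrix is exactly the identity.

\begin{algorithm}[Schottky Test]\label{alg:test}\quad
\begin{algorithmic}[1]
\Require Primitive matrices $\gamma_1,\dots,\gamma_n$ over $K$.
\Ensure Generators in good position and a good fundamental domain, if the $\gamma_i$ freely generate a Schottky group. Otherwise, a nontrivial word whose value is not hyperbolic.
\State If some $\|\gamma_i\|=0$, \Return $x_i$.
\State Let $X$ be the rose.
\While{two distinct oriented edges $e,f$ have the same origin and direction}
\State If $e_+=f_+$, \Return the word of $e^{-1}f$.
\State Otherwise, fold $e$ and $f$ by Subroutine \ref{sub:fold}.
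\EndWhile
\State \Return the generators and balls of Proposition \ref{prop:folded}.
\end{algorithmic}
\end{algorithm}

\begin{proof}
The rose has $D-n+1$ vertices, so there are at most $D-n$ folds. At all times the edges generate and $X$ has first Betti number $n$. The word map $\pi_1(X,*)\to F_n$ is thus a surjection of free groups of rank $n$, hence an isomorphism.

In Step 4 the loop $\bar ef$ is reduced, so its word is nontrivial. Its matrix lies in $G_0$ and is conjugate to the value of the word. That value is therefore not hyperbolic, and the $\gamma_i$ do not freely generate a Schottky group. The same conclusion holds in Step 1. If Step 7 is reached, then $\Gamma$ is Schottky of genus $n$ by Proposition \ref{prop:folded}, so its $n$ generators $\gamma_i$ are free.
\end{proof}

\begin{proposition}\label{prop:precision}
The verdict of Algorithm \ref{alg:test} and the words it returns depend only on the input modulo $\pi^{2D}$. For $N\ge D$, it finds the balls exactly, and the $a_i$ modulo $\pi^N$, with $O(D\log D)$ matrix operations modulo $\pi^{N+2D}$, apart from comparisons of directions.
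\end{proposition}

\begin{proof}
Building the rose takes $O(D)$ operations and loses at most $D-1$ digits. The folds take $O(D\log D)$ operations and lose at most $D-1$ more. The loop inspects only directions, which require one digit. Step 7 takes $O(D)$ multiplications along reduced paths, and these lose nothing by Lemma \ref{lem:steps}(3). The ball \eqref{eq:ball} depends only on $A$ modulo $\pi^{\|A\|}$, and here $\|A\|\le D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:test}]
With fast integer arithmetic, a matrix operation in Proposition \ref{prop:precision} costs $\softO((N+D)\log p)$ bit operations. It adds $O(1)$ entries to the straight-line program. We carry out Step 3 by sorting the oriented edges by origin and direction. This costs $\softO(D\log p)$ and happens at most $D$ times. Since $D\log p=O(L)$, the bounds follow.
\end{proof}

\begin{remark}
The precision $2D$ is optimal up to a constant factor. The matrices $\mat0{\pi^{2s+1}}10$ and $\mat0{\pi^{2s+1}}1{\pi^s}$ have $D=2s+1$ and agree modulo $\pi^s$, but only the second is hyperbolic.
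\end{remark}

\begin{example}
Let $K=\Q_3$, $\gamma_1=\mat{-5}{32}{-8}{35}$ and $\gamma_2=\gamma_1^{100}\mat{-13}{80}{-8}{43}$. Morrison and Ren single out this input as one on which their method is inefficient \cite[Remark 4.9]{MR}. We have
\[
\gamma_1=\mat3101\mat3101\mat3001\mat1{-4}{-8}{35}.
\]
The first factor and the inverse of the last both have direction $(1:1)$. Folding them, with $\kappa=\mat9181$, turns the first cycle of the rose into a loop of length $2$ on a stem of length $1$. Here $D=4+206$. The final graph is the dumbbell with six edges found in \cite{MR}, so the algorithm stops after $204$ folds.
\end{example}

\section{Algorithms for Groups with Torsion and Relations}\label{sec:discrete}

In this section $K$ is a completion of the global field $E$, with residue field of order $q$ and characteristic $p$. Entries are given by their coordinates in a fixed basis of $E$ over $\Q$ or $\mathbb F_p(t)$, with polynomials written densely. Then $D=O(L)$, and $\pi$-adic expansions can be computed in polynomial time. Where Algorithm \ref{alg:test} would stop, we now store the offending arrow as part of a vertex stabilizer.

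\subsection{Storing Finite Stabilizers}

For $j\ge1$, let $G_j$ be the normal subgroup of $G_0$ represented by $1+\pi^jR^{2\times2}$. The group $G_1$ is pro-$p$ and fixes every direction. Writing $\delta^{-1}=\adj(\delta)/\det\delta$ shows that
\begin{equation}\label{eq:conj}
\delta G_j\delta^{-1}\subset G_{j-\|\delta\|}\qquad\text{for } j>\|\delta\|.
\end{equation}

\begin{lemma}\label{lem:r}
One can compute an integer $r=O(L^2)$ such that, if $\Gamma$ is discrete, then $\lambda_v^{-1}\Gamma\lambda_v\cap G_r=\{1\}$ for every vertex $v$. In characteristic zero, $r=\val(p)+1$ works.
\end{lemma}

\begin{proof}
A discrete group meets a compact group in a finite group. In characteristic zero, the ratio of the eigenvalues of a torsion element of $G_r$ is a root of unity $\zeta$ with $\val(\zeta-1)>\val(p)$. Hence $\zeta=1$, and the element is the identity.

In characteristic $p$, let $r>2D$ and suppose that $1\ne u\in\Gamma\cap\lambda_vG_r\lambda_v^{-1}$. By \eqref{eq:conj}, $u\in G_{r-D}$, and both $u$ and all $\gamma_iu\gamma_i^{-1}$ lie in the finite $p$-group $\Gamma\cap G_1$. Each nontrivial element of this group has exactly one fixed point in $\pro^1$. As the center is nontrivial, it is the same point $z$ for all of them. So every $\gamma_i$ fixes $z$. In particular, $z$ is algebraic over $E$, of logarithmic height $O(L)$.

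Move $z$ to $\infty$. Then $u$ is a translation and $\gamma_i(x)=\zeta_ix+b_i$, with $b_i$ of height $O(L)$. If $|\zeta_i|\ne1$, the conjugates of $u$ by powers of $\gamma_i$ accumulate at the identity. So $\gamma_i$ is not hyperbolic. By discreteness it has finite order, and $\zeta_i\in\overline{\mathbb F}_p$. It follows that $u$ is translation by an $\overline{\mathbb F}_p$-linear combination of the $b_i$. Hence $u$ has height $O(nL)=O(L^2)$, in either coordinate.

On the other hand, write $u=\mat abcd$ in the original coordinate. One of $b/a$, $c/a$, $(d-a)/a$ is nonzero and has valuation at least $r-D$. Therefore $r-D=O(L^2)$, with an effective constant depending only on $E$ and $K$. Any $r$ beyond this bound works.
\end{proof}

Stabilizers can be exponentially large in characteristic $p$, so we store them by the sifting method of Sims and of Furst, Hopcroft and Luks \cite{FHL}.

\begin{defn}
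A \emph{table} at $v$ consists of lists $T_0(v),\dots,T_{r-1}(v)$ of arrows from $v$ to $v$. Each list contains the identity arrow. The entries of $T_j(v)$ lie in $G_j$, in distinct cosets of $G_{j+1}$.
\end{defn}

Let $\alpha\in G_0$ be an arrow from $v$ to $v$. To \emph{sift} $\alpha$, go through $j=0,\dots,r-1$, each time replacing $\alpha$ by $\tau^{-1}\alpha$, where $\tau\in T_j(v)$ lies in the coset $\alpha G_{j+1}$. If there is no such $\tau$, we say that $\alpha$ \emph{sticks} at level $j$. If $\alpha$ never sticks, we are left with a \emph{residue} in $G_r$. To \emph{absorb} $\alpha$, sift it. If it sticks at level $j$, append the current arrow to $T_j(v)$. Otherwise, append the word of the residue to a list $W$.

Put $\mu=12$ if $E=\Q$, and $\mu=rq^3$ otherwise. If $\Gamma$ is discrete, no table has more than $\mu$ nonidentity entries. In general this holds because $[G_j:G_{j+1}]\le q^3$. For $E=\Q$, the values of the entries are distinct elements of a finite subgroup of $PGL(2,\Q)$. Such a subgroup is cyclic or dihedral, of order $1,2,3,4,6,8$ or $12$.

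\subsection{Folding with Stabilizers}

The following arrows are called \emph{tests}:
\begin{itemize}
\item[(a)] the products $\sigma\tau$ of two entries of one table;
\item[(b)] those arrows $e^{-1}\tau f$ that lie in $G_0$, where $e$ and $f\in\{e,\bar e\}$ start at the same vertex and $\tau$ is an entry of the table there.
\end{itemize}
Each test starts and ends at the same vertex, so it can be sifted.

\begin{algorithm}[Discreteness and Presentation]\label{alg:discrete}\quad
\begin{algorithmic}[1]
\Require Elements $\gamma_1,\dots,\gamma_n\in PGL(2,E)$.
\Ensure NOT DISCRETE, or a labelled graph $X$ with tables and a list of words $W$.
\State Let $X$ be the rose, with trivial tables, and $W\gets\emptyset$. From now on, \Return NOT DISCRETE as soon as a table has more than $\mu$ nonidentity entries.
\State Absorb $(*,x_i,*)$ for each $i$ with $\|\gamma_i\|=0$.
\Repeat
\If{there are edges $e$ and $f\notin\{e,\bar e\}$ with origin $v$, and $\tau\in T_0(v)$, such that $\dir(\tau f)=\dir(e)$}
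\State Replace the label of $f$ by $\tau f$.
\State If $e_+=f_+$, absorb $e^{-1}f$ and delete $f$ and $\bar f$.
\State Otherwise, fold $e$ and $f$, and absorb the images under $\Phi$ of the table entries of the eliminated vertex.
\ElsIf{some test sticks}
\State Absorb it.
\EndIf
\Until{neither case applies}
\State Absorb all tests, and \Return $X$, the tables and $W$.
\end{algorithmic}
\end{algorithm}

Each pass through Steps 5--7 deletes an edge, and each pass through Step 9 enlarges a table. So there are $O(\mu(D+1))$ passes.

\begin{proposition}\label{prop:discrete}
The group $\Gamma$ is discrete if and only if Algorithm \ref{alg:discrete} returns a list $W$ all of whose words have value $1$. In that case:

(1) $\Gamma\cong\langle x_1,\dots,x_n\mid W\rangle$.

(2) Put $H_v=T_0(v)\cdots T_{r-1}(v)$. Modulo the relations $W$, every arrow of displacement $d$ between vertices of $X$ is a product $h_0e_1h_1\cdots e_dh_d$ of $d$ edges $e_i$ and elements $h_i$ of the sets $H_v$.

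(3) $\Gamma$ is Schottky if and only if all tables are trivial and $X$ is folded. Proposition \ref{prop:folded} then applies.
\end{proposition}

\begin{proof}
Suppose that $\Gamma$ is discrete. Then no table overflows. The matrix of a residue lies in some $\lambda_v^{-1}\Gamma\lambda_v\cap G_r$, so its word has value $1$ by Lemma \ref{lem:r}.

Conversely, suppose that $W$ is returned and that its words have value $1$. From now on we take the words of arrows modulo the normal closure of $W$. Their matrices remain well defined. An arrow that has just been absorbed is a product of table entries. By this and Subroutine \ref{sub:fold}, the edges and table entries generate after Step 2 and after each pass. We now study the final graph and tables.

\emph{Each $H_v$ is a finite group.} Put $P_j=T_j(v)\cdots T_{r-1}(v)$ and $P_r=\{1\}$. Assume by descending induction that $P_{j+1}$ is a group. Let $\sigma\in T_i(v)$ with $i\ge j$, and let $\tau\in T_j(v)$. The test $\sigma\tau$ lies in $G_j$, does not stick, and has trivial residue by Step 12. Thus $\sigma\tau\in P_j$, and so $\sigma P_j\subset P_jP_{j+1}=P_j$. The finite set $P_j$ is therefore closed under multiplication, and is a group.

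\emph{If edges $e,f$ start at $v$, and $h\in H_v$ satisfies $e^{-1}hf\in G_0$, then $e_+=f_+$ and $e^{-1}hf\in H_{e_+}$.} Write $h=\tau_0\cdots\tau_{r-1}$ with $\tau_j\in T_j(v)$. Since $G_1$ fixes all directions, $\dir(\tau_0f)=\dir(hf)=\dir(e)$. Step 4 no longer applies, so $f\in\{e,\bar e\}$ and $e_+=f_+$. Now
\[
e^{-1}hf=(e^{-1}\tau_0f)(f^{-1}\tau_1f)\cdots(f^{-1}\tau_{r-1}f).
\]
Each factor is a test, so lies in the group $H_{e_+}$.

Take any arrow, and write it as $h_0e_1h_1\cdots e_dh_d$ with $d$ minimal. If some $e_ih_ie_{i+1}$ were in $G_0$, the last claim would shorten the expression. So the arrow has displacement $d$, by Lemma \ref{lem:steps}(3). This proves (2).

In particular, $\Gamma\cap G_0$ consists of the matrices of $H_*$. It is finite and $G_0$ is open, so $\Gamma$ is discrete. A word with value $1$ gives an arrow $\tau_0\cdots\tau_{r-1}\in H_*$ with trivial matrix. Reducing modulo $G_1,G_2,\dots$ in turn shows that each $\tau_j$ is the identity entry. This proves (1).

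A nonidentity table entry gives a nontrivial element of $\Gamma$ that is not hyperbolic. If $X$ is not folded, then by Step 4 it has a loop $e$ with $\dir(e)=\dir(\bar e)$. The matrix of $e$ reverses an edge of $\T$, and again gives such an element. If neither occurs, the edges generate and Proposition \ref{prop:folded} applies. This proves (3).
\end{proof}

\subsection{Checking the Relations}

The words in $W$ may be exponentially long. We check them by the modular method of Sch\"onhage \cite{Sc}.

\begin{lemma}\label{lem:random}
There is a randomized polynomial-time test for words given by a straight-line program, which accepts if all the words have value $1$, and otherwise rejects with probability at least $1/2$. For $E=\Q$ and a program of length $\softO(L)$, it takes $\softO(L^2)$ bit operations.
\end{lemma}

\begin{proof}
Let $E=\Q$. Run the program formally on integer matrices, with adjugates for inverses. Let $Z$ be the sum of $b^2+c^2+(a-d)^2$ over the output matrices $\mat abcd$. All values are $1$ exactly when $Z=0$. We have $Z\le2^{2^B}$, where $B$ is linear in $\log L$ and the length of the program. Choose an integer $M$ uniformly from $[1,2^{4B}]$, evaluate the program modulo $M$, and accept if $M$ divides $Z$.

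By Mertens' theorem, $M$ has a prime factor exceeding $2^{2B}$ with probability $\ln2+o(1)$. A nonzero $Z$ has at most $2^B$ prime factors, so it shares such a factor with $M$ with probability at most $2^{-B}$. Taking $B$ above an absolute constant gives the required probability. Each entry of the program costs $\softO(B)$ bit operations.

For other $E$, clear denominators and use coordinates in an order over $\Z$ or $\mathbb F_p[t]$. The first case is treated as above. In the second we must test polynomials of degree at most $2^B$ for vanishing. We evaluate them at a random point of a finite field with at least $2^{B+1}$ elements.
\end{proof}

This test also tells whether a word returned by Algorithm \ref{alg:test} is a relation.

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Sifting involves no division by $\pi$, so each pass of Algorithm \ref{alg:discrete} loses at most one digit. All decisions can be made from $r+1$ digits of the stored matrices. Precision $O(\mu(D+1)+r)$ therefore suffices, for the balls as well. There are polynomially many passes and tests, so the algorithm runs in polynomial time. Proposition \ref{prop:discrete} and Lemma \ref{lem:random} give the statements on discreteness, presentations and Schottky groups.

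For $E=\Q$ we have $r=2$ and $\mu=12$, whatever $p$ is. There are $O(n+D\log D)$ operations at full precision, each on $O(L)$ bits. There are $O(D+1)$ passes. In each, we find the applicable case by sorting directions and sifting $O(D+1)$ tests modulo $p^3$, in time $\softO(L)$. Words are recorded only for the case that is carried out, and in Step 12. So the time is $\softO(L^2)$ and the program has length $\softO(L)$.

Finally, let $\Gamma$ be discrete and $\gamma\in PGL(2,E)$. Work with $\|\gamma\|$ extra digits, and start with $u=\gamma$ and $v=*$. While $\|u\|>0$, look for an edge $e$ at $v$ and $\tau\in T_0(v)$ with $\dir(\tau e)=\dir(u)$, and replace $(u,v)$ by $((\tau e)^{-1}u,e_+)$. This lowers $\|u\|$ by one. At every stage, $\gamma\in\Gamma$ if and only if $u$ is the matrix of an arrow from $v$ to $*$. If $\gamma\in\Gamma$, then by Proposition \ref{prop:discrete}(2) every search succeeds, and we end at $v=*$ with $u$ a matrix of $H_*$. Sifting $u$ then completes a word with value $\gamma$. So we reject if any of these stages fails, and otherwise compare the value of the word with $\gamma$ by Lemma \ref{lem:random}.
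\end{proof}

\section{The Size of Generators in Good Position}\label{sec:size}

In this section $E=\Q$ and $K=\Q_p$. The results are analogous to the bounds of Ladra, Silva and Ventura \cite{LSV} on the length of the inverse of a free group automorphism. As there, the lower bound comes from a triangular automorphism.

\subsection{An Upper Bound}

We use the following consequence of the arithmetic B\'ezout inequality \cite[\S2.2]{KPS}. Suppose that integer polynomials in $s$ variables, of degree at most $d$ and with coefficients of at most $h$ bits, have exactly one common complex zero. Then that zero has logarithmic height $O(sd^s(h+d\log(s+1)))$.

\begin{proposition}\label{prop:height}
If $\Gamma$ is Schottky of genus $g\ge1$, every $\gamma\in\Gamma$ has size at most $(1+\|\gamma\|)L^{O(g)}$. If $\Gamma$ is discrete, every $\gamma\in\Gamma$ has size at most $(1+\|\gamma\|)L^{O(n)}$.
\end{proposition}

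\begin{proof}
Let $\Gamma$ be Schottky. Take the basis $a_1,\dots,a_g$ given by Propositions \ref{prop:discrete}(3) and \ref{prop:folded}, and write $\gamma_i=w_i(a)$ with $w_i$ of length at most $D$. Scale a nonzero entry of each $a_j$ to $1$. Let $Y_j$ be a matrix with $1$ in that position and three unknown entries. Impose the equations $y_j\det Y_j=1$, with new unknowns $y_j$. Impose also the equations saying that $w_i(Y)$, computed with adjugates, is proportional to $\gamma_i$. There are $4g$ unknowns, and the degrees and bit lengths of coefficients are $O(L)$.

A complex solution defines a homomorphism $\Gamma\to PGL(2,\mathbb C)$, $a_j\mapsto Y_j$, that fixes each $\gamma_i$. It must be the inclusion. So $Y_j=a_j$ is the only solution, and $a_j$ has size $L^{O(g)}$. Since $\gamma$ is a word of length at most $\|\gamma\|$ in the $a_j$, the first claim follows.

Now let $\Gamma$ be discrete. It acts on the barycentric subdivision of $\T$, with stabilizers of order dividing $24$. By the proof of \cite[II.2.6, Proposition 11]{Se}, it acts on a set of $24$ elements in such a way that all these stabilizers act freely. The stabilizer $\Gamma'$ of one element has index at most $24$ and acts freely on $\T$. It has coset representatives of length at most $23$ in the $\gamma_i$, and at most $24n$ Schreier generators, of length at most $47$. So $\Gamma'$ is Schottky of genus at most $24n$. Write $\gamma=\delta\gamma'$, with $\delta$ a coset representative and $\gamma'\in\Gamma'$. Then $\|\gamma'\|\le\|\gamma\|+23D$, and we apply the first claim to $\gamma'$, unless it is the identity.
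\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(1)]
Run Algorithm \ref{alg:discrete}, followed by the construction of Proposition \ref{prop:folded} if the tables are trivial and $X$ is folded. Every entry of the resulting program is the word of an arrow of displacement $O(D)$. As $\|\lambda_v\|\le D$, its value also has displacement $O(D)$. If $\Gamma$ is discrete, all these values have size at most $L^{cn}$ for an effective absolute constant $c$, by Proposition \ref{prop:height}.

Evaluate the program exactly, cancelling common factors at each entry. If a size exceeds $L^{cn}$, then $\Gamma$ is not discrete. Otherwise we check the words of $W$ exactly. If $\Gamma$ is Schottky of genus $g$, all the sizes are $L^{O(g)}$, and the values include the $a_i$.
\end{proof}

\subsection{A Lower Bound}

A Schottky group has many generating sets in good position, so we need an estimate that holds for all of them.

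\begin{lemma}\label{lem:exponent}
Let $a_1,\dots,a_g\in PGL(2,\Q_p)$ be in good position. If $\gamma$ is a word in the $a_i$ in which $a_j$ has exponent sum $\nu$, then $|\nu|\le\|\gamma\|$.
\end{lemma}

\begin{proof}
Let $x\in(\pro^1)^{an}$ be a point of Type 2 outside the $2g$ closed balls. Put $B(a_i)=B_i$ and $B(a_i^{-1})=B_i'$. Let $h_1\cdots h_s$ be the reduced word for $\gamma$. The balls $h_1\cdots h_{i-1}B(h_i)$ are nested, each containing the closed ball of the next. They all contain $\gamma x$, and none contains $x$. So the path from $x$ to $\gamma x$ passes through their $s$ distinct boundary points.

At least $|\nu|$ of these points lie in the orbit of the boundary point of $B_j$. Distinct points of an orbit are at distance at least $1$, since hyperbolic elements of $PGL(2,\Q_p)$ have positive integer translation lengths. Hence $d(x,\gamma x)\ge|\nu|-1$. Applied to $\gamma^t$, this gives $t|\nu|-1\le2d(x,o)+t\|\gamma\|$. Let $t\to\infty$.
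\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}(2)]
We build generators that are in good position at a second prime $\ell\in\{2,3\}$, $\ell\neq p$, but far from it at $p$. Let $s=2\lceil\log_22g\rceil+1$, and for $1\le i\le g$ put
\[
U_i(p)=\begin{pmatrix}2i-1&p^s-2i(2i-1)\\1&-2i\end{pmatrix}\colon\quad z\mapsto 2i-1+\frac{p^s}{z-2i}.
\]
These matrices have determinant $-p^s$. They are in good position over $\Q_p$, for the balls of radius $p^{-s/2}$ around $1,\dots,2g$. The same holds for any integer matrices $A_i\equiv U_i(p)\pmod{p^{2s}}$, because $U_i(p)^{-1}A_i$ lies in $G_s$ and so preserves these balls. Such matrices freely generate a Schottky group \cite[I.4]{GP}. All this applies equally to $\ell$.

We choose integer matrices $\gamma_i\equiv U_i(\ell)\pmod{\ell^{2s}}$ and $A_i\equiv U_i(p)\pmod{p^{2s}}$ by induction, taking least nonnegative residues in the Chinese remainder theorem. Let $\gamma_1=A_1$ satisfy both congruences. For $i\ge2$, the matrix $p^{ms}U_i(p)A_{i-1}^{-m}$ has entries in $\Z_p$. Choose $\gamma_i$ congruent to it modulo $p^{(m+2)s}$, and to $U_i(\ell)$ modulo $\ell^{2s}$. Then
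\[
A_i=p^{-ms}\gamma_iA_{i-1}^m
\]
is an integer matrix congruent to $U_i(p)$ modulo $p^{2s}$. Each $\gamma_i$ has size $O(ms\log p)$. In $PGL(2,\Q)$ we have $A_i=\gamma_iA_{i-1}^m$, so the $\gamma_i$ and the $A_i$ are bases of the same Schottky group $\Gamma$ over $\Q_p$.

Let $\varphi\colon\Gamma\to\Z$ be the exponent sum of $\gamma_1$ with respect to the basis $\gamma_1,\dots,\gamma_g$. Then $\varphi(A_g)=m^{g-1}$. Let $a_1,\dots,a_g$ be any generators of $\Gamma$ in good position at $p$. Since $\|A_g\|=s$, Lemma \ref{lem:exponent} gives
\[
m^{g-1}=\sum_j\nu_j\varphi(a_j)\qquad\text{with }|\nu_j|\le s.
\]
So $|\varphi(a_j)|\ge m^{g-1}/(gs)$ for some $j$. Now apply Lemma \ref{lem:exponent} over $\Q_\ell$, where the $\gamma_i$ are in good position. It shows that the determinant of the coprime integer matrix of $a_j$ is divisible by $\ell^{|\varphi(a_j)|}$. Thus $a_j$ has size $\Omega(m^{g-1}/(gs))$, and $s=O(\log g)$.
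\end{proof}

\begin{remark}\label{rem:nielsen}
With respect to a Nielsen-reduced basis, word length is at most displacement; this follows from \cite[Lemma 2.12]{Ma1}. So the conclusion of Lemma \ref{lem:exponent}, and with it the lower bound, holds for such bases too.
\end{remark}

\section{Future Directions: Removing the Randomness}\label{sec:future}

Randomness enters Theorem \ref{thm:discrete} only through Lemma \ref{lem:random}. For a group already known to be discrete, the presentation, the Schottky verdict and the good generators are all found deterministically. One case is left open.

\begin{question}
Can discreteness in $PGL(2,\Q_p)$ be decided in deterministic polynomial time for an unbounded number of rational matrices?
\end{question}

The proof of Lemma \ref{lem:random} reduces this problem to EquSLP, the problem of deciding whether an integer given by an arithmetic circuit is zero \cite{ABKM}. So the answer is yes if $\mathrm{P}=\mathrm{RP}$. If the entries are themselves given by circuits, with the valuations of the determinants in unary, the reduction still works. The two problems are then equivalent, because $\mat1z01$ generates a discrete group only when $z=0$. For entries written in binary, we know neither a deterministic polynomial-time algorithm nor a reduction from EquSLP.

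\end{document}
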